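\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
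\DeclareMathOperator{\Sing}{Sing}

\title[Smooth limits of complete intersections]{Projectivity of smooth limits of complete intersections of dimension four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth limit of projective manifolds need not be K\"ahler, even when the canonical bundles of these manifolds are ample. We prove that every compact complex manifold deformation equivalent to a complete intersection of general type of dimension $4$ or $5$ has ample canonical bundle, and that every smooth limit of Calabi--Yau complete intersection fourfolds is projective. The only properties of complete intersections that we use are their Betti numbers and their first Pontryagin class. The proof compares the given family with projective birational models. Its main tool is a Hartogs-type extension theorem for meromorphic maps, which plays the Miyaoka--Yau inequality on the general fiber against the positivity of a local second Chern number.
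\end{abstract}

\maketitle

\section{Introduction}\label{s.I}

All varieties and algebraic spaces are separated and defined over $\C$. The unit disc is denoted by $\Delta$. A {\em smooth family} is a proper holomorphic submersion with connected fibers. For a normal $\Q$-Gorenstein variety $Y$ and a prime divisor $v$ over $Y$, we write $a(v,Y)$ for the log discrepancy. When $Y$ is smooth, $a(v,Y)$ is at least the codimension of the center of $v$.

\medskip
Let $\pi:\sX\to\Delta$ be a smooth family with fibers $X_t$. We call $X_0$ a {\em smooth limit} of the manifolds $X_t$, $t\neq0$. Two compact complex manifolds are {\em deformation equivalent} if they can be joined by a finite chain of smooth families over $\Delta$. Hironaka \cite{Hi62} found a smooth limit of projective threefolds which is not K\"ahler. One would like to know that this cannot happen for the most familiar projective manifolds.

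\begin{question}\label{q.main}
Is a smooth limit of complete intersections in projective space always projective?
\end{question}

The answer is affirmative for projective spaces by Siu \cite{Si} and for hyperquadrics by Hwang \cite{Hw}. For manifolds whose canonical bundle is ample or trivial, projectivity of limits has recently been studied by Mu-Lin Li. The threefold case is treated in \cite{Li1} and \cite{Li3}. In higher dimensions, \cite{Li1} constructs non-K\"ahler smooth limits of manifolds with ample canonical bundle, by an elementary transformation along a plane. So from dimension $4$ on, an affirmative answer to Question \ref{q.main} has to use more than the positivity of the canonical bundle. We use the following topological condition.

\begin{definition}\label{d.P}
A compact complex manifold $X$ satisfies {\em condition} (P) if $b_2(X)=1$ and the first Pontryagin class $p_1(X)=c_1(X)^2-2c_2(X)\in H^4(X,\Q)$ is a rational multiple of the square of a generator of $H^2(X,\Q)$.
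\end{definition}

Condition (P) is invariant under deformation. It holds whenever $b_2=b_4=1$ and $X$ is projective. It also holds for a smooth complete intersection of dimension at least $3$ and multidegree $(d_1,\dots,d_s)$ in $\BP^N$, where $p_1=(N+1-\sum d_i^2)h^2$ for the hyperplane class $h$. Our main result is the following.

\begin{theorem}\label{t.main}
Let $\pi:\sX\to\Delta$ be a smooth family such that $X_t$ is an $n$-dimensional projective manifold satisfying {\rm (P)} for every $t\neq0$. Assume one of the following.
\begin{itemize}
\item[(1)] $n=4$ and $K_{X_t}$ is ample for every $t\neq0$.
\item[(2)] $n=4$ and $K_{X_t}$ is trivial for every $t\neq0$.
\item[(3)] $n=5$, $b_4(X_t)=1$ and $K_{X_t}$ is ample for every $t\neq0$.
\end{itemize}
Then $X_0$ is projective. In the cases (1) and (3), the line bundle $K_{X_0}$ is ample.
\end{theorem}

\begin{corollary}\label{c.main}
A compact complex manifold deformation equivalent to a smooth complete intersection of general type of dimension $4$ or $5$ has ample canonical bundle. A smooth limit of Calabi--Yau complete intersection fourfolds is projective.
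\end{corollary}

This answers Question \ref{q.main} for all complete intersection fourfolds that are not Fano, and for all complete intersection fivefolds of general type. We do not settle the question in dimension at least $6$ or for Calabi--Yau fivefolds, and our method does not apply to Fano manifolds. What we can prove in arbitrary dimension is the following statement. It is formulated for algebraic families, to which Question \ref{q.main} can be reduced (Lemma \ref{l.alg}).

\begin{theorem}\label{t.general}
Let $\sX\to C$ be a smooth family of relative dimension $n\geq3$ as in Setup \ref{setup}, so that the general fiber satisfies {\rm (P)} and has ample or torsion canonical bundle. Let $\sY\to C$ be its ample model. Then the birational map $\sY\dashrightarrow\sX$ is an open immersion on the smooth locus of $\sY$. The singular locus of $\sY$ has codimension at least $4$, and at least $5$ if the general fiber has ample canonical bundle. In particular, the central fiber is projective whenever $\sY$ is smooth.
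\end{theorem}

Let us describe the proof. There are two ways in which $\sX$ can differ from $\sY$. The polarization may have base points on $X_0$, or it may be semiample and contract some subvarieties of $X_0$. The usual tool in such a situation is a minimal family of rational curves, as in Wi\'sniewski's study \cite{Wi} of extremal rays under deformation. But minimality makes no sense when curves of positive, zero and negative degree occur together.

We therefore work on the projective side. Suppose that $\sY\dashrightarrow\sX$ is not defined along a subvariety of codimension at least $3$, along which $\sY$ is generically smooth. On a resolution of a transversal slice, the tangent bundle of $\sX$ becomes a vector bundle that is trivial away from the exceptional set. Such a bundle has nonnegative local discriminant on surface germs, by the Riemann--Roch computation of local Chern numbers (cf.\ \cite{Wa}). The link of the slice is a sphere of dimension at least $5$, so these local numbers are determined by the global Chern classes of $\sX$. By (P) and the Miyaoka--Yau inequality they are nonpositive, and equality leads to a contradiction. To see that $\sY$ is smooth where we need it to be, we compare discrepancies. Bounding the flipped locus by discrepancies is an idea of Shokurov \cite{Sh}, and a comparison of the limit with a projective model is also the starting point of \cite{Li3}.

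This leaves one case, where $n=4$ and $\sX\to\sY$ contracts surfaces to points. These surfaces are normalized by $\BP^2$, as in the work of Wierzba and Wi\'sniewski \cite{WW} on projective symplectic contractions. Here they could a priori be glued so badly that they carry no nontrivial line bundle. We exclude this by applying Grothendieck's connectedness theorem to the space of rational curves. Then the contraction has a flop \'etale locally, and the previous argument applies to the flop.

The paper is organized as follows. Section \ref{s.ext} proves the extension theorem. Section \ref{s.model} introduces the ample model, and Section \ref{s.sing} proves Theorem \ref{t.general}. Section \ref{s.curves} studies rational curves in contracted fibers. Theorem \ref{t.main} and Corollary \ref{c.main} are proved in Section \ref{s.proof}.

\section{An extension theorem for meromorphic maps}\label{s.ext}

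Let $\sE$ be a vector bundle on a manifold $M$, with a trivialization $\tau$ outside a compact subset $\Theta$. Then $\sE$ has relative Chern classes
$$c_i(\sE,\tau)\in H^{2i}(M,M\setminus\Theta;\Q).$$
They are compatible with pullback and map to the usual Chern classes. When $M$ is a complex surface, we identify $c_2(\sE,\tau)$ with its integral.

\begin{lemma}\label{l.surface}
Let $\mu:\widetilde\Sigma\to\Sigma$ be a composition of point blow-ups over the center of a ball $\Sigma\subset\C^2$. Let $\sV$ be a holomorphic vector bundle on $\widetilde\Sigma$ with a holomorphic trivialization $\tau$ outside the exceptional curve. Then $c_2(\End\sV,\tau)\geq0$. If equality holds, then $\End\sV$ is trivial.
\end{lemma}

\begin{proof}
View $\Sigma$ as an open subset of $\BP^2$ and extend $\mu$ to $\widetilde{\BP}^2\to\BP^2$. Gluing with the trivial bundle by $\tau$, we extend $\End\sV$ to a vector bundle $\sE$ on $\widetilde\BP^2$ with trivial determinant and $c_2(\sE)=c_2(\End\sV,\tau)$. Let $\rho$ be its rank. The sheaf $\mu_*\sE$ is a subsheaf of finite colength in $\sO^{\oplus\rho}$. By Riemann--Roch and the Leray spectral sequence,
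$$\rho-c_2(\sE)=\chi(\sE)=\rho-{\rm length}(\sO^{\oplus\rho}/\mu_*\sE)-{\rm length}(R^1\mu_*\sE).$$
Thus $c_2(\sE)\geq0$. If $c_2(\sE)=0$, then $\mu_*\sE=\sO^{\oplus\rho}$. The resulting homomorphism $\sO^{\oplus\rho}\to\sE$ is generically bijective, hence bijective because $\det\sE$ is trivial.
\end{proof}

\begin{proposition}\label{p.ext}
Let $M$ be a complex manifold with a nowhere vanishing holomorphic $1$-form. Assume that
$$c_2(\End TM)=\lambda\,c_1(L)^2\ \in H^4(M,\Q)$$
for a holomorphic line bundle $L$ and a rational number $\lambda\geq0$. Let $S\subset\C^k$ be a ball centered at $0$, with $k\geq3$. Let $\psi:S\dashrightarrow M$ be a meromorphic map, holomorphic on $S\setminus\{0\}$, such that $\psi^*TM$ is holomorphically trivial on $S\setminus\{0\}$. Then $\psi$ is holomorphic at $0$.
\end{proposition}

\begin{proof}
Choose a manifold $\widetilde S$ and a proper modification $\mu:\widetilde S\to S$, biholomorphic over $S\setminus\{0\}$, such that $\widetilde\psi=\psi\circ\mu$ is holomorphic. Put $\Theta=\mu^{-1}(0)$ and $\sV=\widetilde\psi^*TM$, and fix a holomorphic trivialization $\tau$ of $\sV$ outside $\Theta$. The double dual of $\mu_*\widetilde\psi^*L$ is a line bundle on the ball. Hence $\widetilde\psi^*L\cong\sO(D)$ for a divisor $D$ supported on $\Theta$.

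Since $k\geq3$, we have $H^3(\widetilde S\setminus\Theta,\Q)=0$, so $H^4(\widetilde S,\widetilde S\setminus\Theta;\Q)\to H^4(\widetilde S,\Q)$ is injective. Consequently
\begin{equation}\label{e.rel}
c_2(\End\sV,\tau)=\lambda[D]^2\ \in H^4(\widetilde S,\widetilde S\setminus\Theta;\Q).
\end{equation}

Suppose that $\psi$ is not holomorphic at $0$. Then $\widetilde\psi(\Theta)$ is not a point. So there are nonconstant holomorphic arcs $\alpha,\beta:(\C,0)\to(S,0)$ along which $\psi$ has different limits. Define $g:(\C^2,0)\to(S,0)$ by
$$g(x,y)=\alpha(x)+\beta(y)+xy\,w,$$
where $w\in\C^k$ is not of the form $-(\alpha(x)+\beta(y))/xy$ with $xy\neq0$. Such a vector exists because $k\geq3$. On a small ball $\Sigma\subset\C^2$ we have $g^{-1}(0)=\{0\}$. After point blow-ups over the origin, $g$ lifts to a holomorphic map $\widetilde g:\widetilde\Sigma\to\widetilde S$. The divisor $\widetilde g^*D$ is supported on the exceptional curve, which is negative definite. Thus (\ref{e.rel}) gives
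$$c_2(\End\widetilde g^*\sV,\tau)=\lambda(\widetilde g^*D)^2\leq0,$$
and $\End\widetilde g^*\sV$ is trivial by Lemma \ref{l.surface}.

The image of the exceptional curve in $M$ is connected and contains the two different limits. So one of its components $\Gamma\cong\BP^1$ is not contracted in $M$. Since $\End\widetilde g^*\sV$ is trivial, the pullback of $TM$ to $\Gamma$ is $\sO(d)^{\oplus\dim M}$ for some integer $d$. It receives a nonzero homomorphism from $T\Gamma$, so $d\geq2$. The $1$-form maps it onto $\sO$, so $d\leq0$. This is a contradiction.
\end{proof}

\section{The ample model of a smooth family}\label{s.model}

From now on we work in the following setting.

\begin{setup}\label{setup}
Let $C$ be a smooth affine curve with a point $0\in C$ and a regular function $t$, such that $dt$ vanishes nowhere and $t$ vanishes exactly at $0$. Let $\pi:\sX\to C$ be a smooth proper morphism of algebraic spaces with connected fibers of dimension $n\geq3$, and put $X=\pi^{-1}(0)$. Let $L$ be a line bundle on $\sX$. We assume that
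\begin{itemize}
\item[(1)] $X$ satisfies (P) and $c_1(L)$ generates $H^2(X,\Z)$ modulo torsion;
\item[(2)] $L$ is ample on every fiber other than $X$; and
\item[(3)] $K_\sX\sim_\Q\kappa L$ for an integer $\kappa\geq0$.
\end{itemize}
\end{setup}

\begin{lemma}\label{l.alg}
Let $X_0$ be a smooth limit of projective manifolds $X_t$ of dimension at least $3$ satisfying {\rm (P)}. Assume that the bundles $K_{X_t}$ are all ample (resp.\ all trivial). Then $X_0$ is biholomorphic to the central fiber of a family as in Setup \ref{setup} with $\kappa>0$ (resp.\ $\kappa=0$).
\end{lemma}

\begin{proof}
We first construct $L$ on the given family $\sX\to\Delta$, shrinking $\Delta$ when necessary. Let $\ell\in H^2(\sX,\Z)$ be a generator modulo torsion that is an ample class on the fibers over $t\neq0$.

Suppose that $K_{X_t}$ is ample. Then a nonzero multiple of $\ell$ is a multiple of $c_1(K_\sX)$. So the image of $\ell$ in the vector space $H^2(\sX,\sO)$ vanishes, and $\ell=c_1(L)$ for a line bundle $L$. The group of line bundles with trivial first Chern class is divisible, so we can arrange that $K_\sX\sim_\Q\kappa L$.

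Suppose that $K_{X_t}$ is trivial. Then a generator of $\pi_*K_\sX$ trivializes $K_\sX$. By \cite{Li2}, a smooth limit of compact K\"ahler manifolds with trivial canonical bundle and $h^{2,0}=0$ is Moishezon. Since $b_2=1$, Hodge symmetry gives $H^2(X_t,\sO)=0$ for all $t\in\Delta$. Again $\ell=c_1(L)$ for a line bundle $L$.

For a suitable $k$, sections of $L^k$ define a meromorphic map $\sX\dashrightarrow\BP^N\times\Delta$ which is an embedding over $\Delta\setminus\{0\}$. By Hironaka's Chow lemma \cite{Hi75}, there is a modification $W\to\sX$, biholomorphic outside the central fiber, such that $W$ is projective over $\Delta$ and maps holomorphically to $\BP^N$. Regard $W$ as a projective scheme over $\C[[t]]$. The completion of $W\to\sX$ along the central fibers is a formal modification (Section 7 of \cite{Ar70}). By Artin's theorem on the existence of contractions (Theorem 3.1 of \cite{Ar70}), the formal completion of $\sX$ along $X_0$ is algebraized by a smooth proper algebraic space over $\C[[t]]$ with the same generic fiber as $W$. By Grothendieck's existence theorem, $L$ and the relation $K\sim_\Q\kappa L$ are algebraized as well. On $W$, the bundles $L^k$ and $\sO(1)$ differ by a vertical divisor, so $L$ is ample on the generic fiber.

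These data are defined over a finitely generated subalgebra $\Lambda\subset\C[[t]]$, and $L$ is relatively ample over a dense open subset of ${\rm Spec}\,\Lambda$. Choose a curve in ${\rm Spec}\,\Lambda$ that meets this open subset and passes through the image of the closed point of ${\rm Spec}\,\C[[t]]$. A small affine open subset of its normalization serves as $C$.
\end{proof}

\begin{lemma}\label{l.MY}
In Setup \ref{setup}, the inverse image $M\subset\sX$ of a small disc around $0\in C$ satisfies the assumptions of Proposition \ref{p.ext}.
\end{lemma}

\begin{proof}
The form $dt$ vanishes nowhere. The manifold $M$ retracts onto any of its fibers $X_s$, and $TM$ has rank $n+1$ and the same Chern classes as $X_s$. Thus
$$c_2(\End TM)=2(n+1)c_2(X_s)-n\,c_1(X_s)^2.$$
By (P), this equals $\lambda c_1(L)^2$ for some $\lambda\in\Q$. For $s\neq0$, the Miyaoka--Yau inequality \cite{Ya} says that its product with $c_1(L)^{n-2}$ is nonnegative. Hence $\lambda\geq0$.
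\end{proof}

Choose an effective divisor $D\in|kL|$ for some $k>0$. For small rational $\epsilon>0$, the pair $(\sX,\epsilon D)$ is klt and $K_\sX+\epsilon D$ is $\Q$-linearly equivalent to a positive multiple of $L$. Applying Theorem 1.2 of \cite{BCHM} to a log resolution that is projective over $C$, we see that the section ring of $L$ is finitely generated, and that its $\Proj$ is the log canonical model of this pair.

\begin{notation}\label{n.model}
The {\em ample model} of $\sX$ is the normal variety
$$\sY=\Proj\bigoplus_{k\geq0}H^0(\sX,L^k),$$
which is projective over $C$. Let $Y$ be its central fiber. The birational map $\varphi:\sX\dashrightarrow\sY$ is an isomorphism over $C\setminus\{0\}$, and $\varphi^{-1}$ contracts no divisor. Since $X$ is irreducible, $Y$ is the strict transform of $X$, and $\varphi$ is an isomorphism in codimension one. The strict transform $L_\sY$ of $L$ is $\Q$-Cartier and ample, and $K_\sY\sim_\Q\kappa L_\sY$.
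\begin{itemize}
\item[(1)] Let $Z\subset X$ and $Z^+\subset Y$ be the smallest closed subsets such that $\varphi$ induces an isomorphism $\sX\setminus Z\cong\sY\setminus Z^+$. If one of them is empty, so is the other, and $L$ is ample on $X$.
\item[(2)] Let $B\subset Z$ be the stable base locus of $L$. The map $\varphi$ is a morphism on $\sX\setminus B$. By Zariski's main theorem, no point of $Z\setminus B$ is isolated in its fiber.
\item[(3)] On a common resolution $p:W\to\sX$, $q:W\to\sY$, write
$$p^*L=q^*L_\sY+G,$$
where $kG$ is the fixed part of $|kp^*L|$ for sufficiently divisible $k$. Then $G$ is effective with support $p^{-1}(B)$. For a prime divisor $v$ over $X$, let $\sigma(v)\geq0$ be the order along $v$ of the restriction of $G$ to the strict transform of $X$.
\end{itemize}
\end{notation}

\begin{lemma}\label{l.basic}
The variety $Y$ is normal, and for every prime divisor $v$ over $X$ the following holds.
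\begin{itemize}
\item[(1)] $a(v,Y)=a(v,X)+\kappa\sigma(v)$.
\item[(2)] $\sigma(v)>0$ if and only if the center of $v$ on $X$ lies in $B$.
\item[(3)] $\sigma(v)$ is an integer if $L_\sY$ is Cartier at the generic point of the center of $v$ on $Y$.
\end{itemize}
Moreover, if $B\neq\emptyset$, then $\dim Z+\dim Z^+\geq n$.
\end{lemma}

\begin{proof}
Both $X$ and $Y$ are the divisor of $t$. Hence
$$p^*(K_\sX+X)=q^*(K_\sY+Y)+\kappa G.$$
Thus $(\sY,Y)$ is plt, and $Y$ is normal by Proposition 5.51 of \cite{KM98}. Restricting the equality to the strict transform of $X$ gives (1). The statements (2) and (3) follow from the definition of $G$. If $B\neq\emptyset$, the graph of $\varphi$ is the blow-up of the base ideal of $|kL|$. Its exceptional divisor has dimension $n$ and lies in $Z\times Z^+$.
\end{proof}

\section{The singular locus of the ample model}\label{s.sing}

In this section, we prove Theorem \ref{t.general}. We start with a consequence of the Lefschetz theorem.

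\begin{lemma}\label{l.Lefschetz}
Assume that $Z\neq\emptyset$. Let $c$ be the codimension of $Z$ in $X$ and let $e$ be the codimension of $Z^+$ in $Y$. If $e\geq2c$, then $b_{2c}(X)\geq2$.
\end{lemma}

\begin{proof}
Put $U=X\setminus Z\cong Y\setminus Z^+$ and embed $Y$ by a multiple of $L_\sY$. A general linear section $V\subset Y$ of dimension $e-1$ is a projective manifold contained in $U$. By the Lefschetz theorem for smooth quasi-projective varieties (Part II, 1.2 of \cite{GM}), the restriction $H^i(U,\Q)\to H^i(V,\Q)$ is injective for $i\leq e-1$. So $H^{2c-1}(U,\Q)$ is pure of weight $2c-1$.

Let $\widetilde X\to X$ be a modification, biholomorphic over $U$, with $\widetilde X$ smooth and projective. By Corollaire 3.2.17 of \cite{De}, every class in $H^{2c-1}(U,\Q)$ extends to $\widetilde X$. Pushing forward, we see that it extends to $X$. The exact sequence of the pair $(X,U)$ now shows that $H^{2c}(X,U;\Q)\to H^{2c}(X,\Q)$ is injective. Thus a component of $Z$ of codimension $c$ has a nonzero class in $H^{2c}(X,\Q)$. This class restricts to zero on $V$, while $c_1(L)^c$ does not, because $c\leq e-1$.
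\end{proof}

\begin{proposition}\label{p.codim2}
We have $\dim Z\leq n-2$. Consequently, $a(v,Y)\geq2+\kappa\sigma(v)$ for every prime divisor $v$ whose center on $Y$ lies in $Z^+$.
\end{proposition}

\begin{proof}
Suppose that $\dim Z=n-1$. Since $b_2(X)=1$, Lemma \ref{l.Lefschetz} shows that $Z^+$ contains a prime divisor $v$ of $Y$. By Lemma \ref{l.basic} (1), we have $a(v,X)\leq1$, so $v$ is a prime divisor $D\subset Z$ on $X$. As $\varphi$ does not contract $D$, Notation \ref{n.model} (2) gives $D\subset B$. The Cartier divisor $Y$ is normal, so $\sY$ is smooth at the generic point of $v$. By Lemma \ref{l.basic}, the number $\sigma(v)$ is a positive integer.

The restriction of $|kL|$ to $X$ has a nonzero moving part, and its fixed part contains $k\sigma(v)D$. Therefore $k(L|_X-\sigma(v)D)$ is linearly equivalent to a nonzero effective divisor. On the other hand, every nonzero effective divisor on $X$ is homologous modulo torsion to a positive integral multiple of $L$. Indeed, the pullback of such a divisor to a projective resolution has positive degree, and so does the pullback of $L$. Writing $D\equiv dL$ with $d\geq1$, we obtain $1-\sigma(v)d>0$, which is impossible.

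If the center of $v$ on $Y$ lies in $Z^+$, then its center on $X$ lies in $Z$. So the last statement follows from Lemma \ref{l.basic} (1).
\end{proof}

The next proposition will be applied both to $\sY$ and to a local flop of $\sX$.

\begin{proposition}\label{p.singular}
Let $\sX'\to\sX$ be \'etale and let $\sY'$ be a normal quasi-projective variety. Let $p:W\to\sX'$ and $q:W\to\sY'$ be proper birational morphisms with $W$ smooth. Let $Z'\subset\sY'$ be the complement of the largest open subset on which $\psi=p\circ q^{-1}$ is an open immersion. Assume that $t$ vanishes on $q^{-1}(Z')$. Then every irreducible component of $Z'$ of codimension at least $3$ in $\sY'$ is contained in $\Sing\sY'$.
\end{proposition}

\begin{proof}
Suppose that $T$ is a component of codimension $k\geq3$ not contained in $\Sing\sY'$. Intersect $\sY'$ with $\dim T$ general very ample divisors, and let $y$ be a point of $T$ on this intersection. A small neighborhood $S$ of $y$ in the intersection is a $k$-dimensional ball in the smooth locus of $\sY'$, with $S\cap Z'=\{y\}$. On $S\setminus\{y\}$, the pullback of $T\sX$ is the restriction of $T\sY'$, which is trivial. By Lemma \ref{l.MY} and Proposition \ref{p.ext}, the induced map $S\dashrightarrow\sX$ is holomorphic at $y$.

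The space $q^{-1}(S)$ is smooth by Bertini's theorem and connected by Zariski's main theorem, hence irreducible. It follows that $p$ contracts the connected fiber $q^{-1}(y)$ to a point. So $\psi$ is a morphism near $y$. Its Jacobian vanishes at most in codimension $3$, so it is \'etale near $y$. An \'etale birational morphism is an open immersion. This contradicts $y\in Z'$.
\end{proof}

We need the following facts about a terminal singular point $y$ of a threefold $S_0$. If $K_{S_0}$ has index $r>1$ at $y$, there is a divisor over $y$ with log discrepancy $1+1/r$, by Kawamata \cite{Ka}. If $K_{S_0}$ is Cartier at $y$, then $y$ is a hypersurface singularity (Corollary 5.38 of \cite{KM98}), and there is a divisor over $y$ with log discrepancy $2$, by Markushevich \cite{Ma}.

\begin{theorem}\label{t.sing}
In Notation \ref{n.model}, we have $Z^+=\Sing\sY$ and $\dim Z^+\leq n-3$. If $\kappa>0$, then $\dim Z^+\leq n-4$.
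\end{theorem}

\begin{proof}
By Proposition \ref{p.codim2}, the set $Z^+$ has codimension at least $2$ in $Y$, and $Y$ has terminal singularities. Thus $Z^+=\Sing\sY$ by Proposition \ref{p.singular}. Terminal varieties are smooth in codimension $2$, and $\sY$ is smooth wherever the Cartier divisor $Y$ is smooth. Hence $\dim Z^+\leq n-3$.

Now let $\kappa>0$ and suppose that $T$ is a component of $Z^+$ of dimension $n-3$. Intersect $\sY$ with $n-3$ general very ample divisors. Let $S$ be a small neighborhood, in this intersection, of a point $y\in T$, and put $S_0=S\cap Y$. Then $S\cap Z^+=\{y\}$, and $y$ is a singular point of the threefold $S_0$. Its minimal log discrepancy equals that of $Y$ at the generic point of $T$, which is at least $2$. By the facts recalled above, it is exactly $2$, and $S_0$ has a hypersurface singularity at $y$.

It follows that $S$ and $\sY$ have hypersurface singularities at $y$. Both are smooth in codimension $3$. So their local rings at $y$, algebraic or analytic, are factorial by Expos\'e XI, 3.14 of \cite{SGA}.

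We claim that $y\notin\varphi(\sX\setminus B)$. Otherwise, let $\Gamma\subset\sX\setminus B$ be the fiber over $y$. It has no isolated points. Since $y$ is general in $T$ and $\dim Z\leq n-2$, it is a curve. The inverse image $S'$ of $S$ in $\sX\setminus B$ is a smooth fourfold, and $S'\setminus\Gamma\to S$ is injective. Choose a germ of a smooth hypersurface $D\subset S'$ meeting $\Gamma$ in a single point. After shrinking $S$, the map $D\to S$ is finite, and $D$ is closed in $S'$. By factoriality, the image of $D$ is the zero set of a holomorphic function on $S$. The pullback of this function to $S'$ has zero set $D\cup\Gamma$, which is not of pure codimension one. This proves the claim.

Let $v$ be a prime divisor with center $T$ on $Y$. By the claim, its center on $X$ lies in $B$. Since $L_\sY$ is Cartier at $y$, Lemma \ref{l.basic} gives $\sigma(v)\geq1$. Then $a(v,Y)\geq3$ by Proposition \ref{p.codim2}. This contradicts the fact that the minimal log discrepancy is $2$.
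\end{proof}

Since $\dim\sY=n+1$, Theorem \ref{t.sing} proves Theorem \ref{t.general}.

\section{Rational curves in contracted fibers}\label{s.curves}

The following lemma replaces the usual minimality argument for surfaces that need not be projective.

\begin{lemma}\label{l.plane}
Let $V$ be an irreducible reduced proper algebraic space of dimension $2$ covered by rational curves. Assume that every irreducible component of $\Hom(\BP^1,V)$ whose members are nonconstant and sweep out a dense subset of $V$ has dimension at least $5$. Then the normalization of $V$ is $\BP^2$.
\end{lemma}

\begin{proof}
Let $\widetilde V$ be the minimal resolution of the normalization $V^\nu$. It is a smooth projective surface. Fix an ample divisor $A$ on it. Since the exceptional curves $E_i$ of $\widetilde V\to V^\nu$ have negative definite intersection form, there are rational numbers $e_i\geq0$ such that $H=A+\sum e_iE_i$ is orthogonal to all $E_i$. Then $H$ has positive degree on every other irreducible curve.

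Let $d$ be the smallest $H$-degree of a free rational curve on $\widetilde V$. Let $\sH$ be a component of $\Hom(\BP^1,V)$ containing the deformations of a free curve of degree $d$. A general member of $\sH$ lifts to a free rational curve $\Gamma$ on $\widetilde V$. It specializes to the given curve plus exceptional curves, so $H\cdot\Gamma=d$. From
$$5\leq\dim\sH\leq2-K_{\widetilde V}\cdot\Gamma,$$
we obtain $-K_{\widetilde V}\cdot\Gamma\geq3$.

Among all free rational curves with $H\cdot\Gamma=d$ and $-K_{\widetilde V}\cdot\Gamma\geq3$, choose one with $A\cdot\Gamma$ minimal. Its deformations through a very general point $x$ form a family of positive dimension. Suppose that they degenerate to a cycle $\Gamma'+R$, where $\Gamma'$ is an irreducible rational curve through $x$ and $R\neq0$ is effective. Then $\Gamma'$ is free, so $H\cdot\Gamma'=d$ and $H\cdot R=0$. Thus $R$ is exceptional, and $K_{\widetilde V}\cdot R\geq0$ because the resolution is minimal. This gives $-K_{\widetilde V}\cdot\Gamma'\geq3$ and $A\cdot\Gamma'<A\cdot\Gamma$, a contradiction.

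So $\widetilde V$ is covered by a proper family of irreducible rational curves through $x$. Such a variety has Picard number one (II.4.19 of \cite{Ko}). Hence $\widetilde V=V^\nu=\BP^2$.
\end{proof}

In the rest of this section, we assume that $B=\emptyset$ and $Z\neq\emptyset$. Then $\varphi:\sX\to\sY$ is a small crepant morphism with exceptional locus $Z$, and $\sY$ has terminal singularities. Its fibers are rationally chain connected, by Corollary 1.5 of \cite{HM} applied to a projective resolution dominating $\sX$.

Let $g:\BP^1\to\sX$ be a nonconstant map into a fiber of $\varphi$. Its deformations have degree zero with respect to $L$, so they map into fibers of $\varphi$ as well. Near $[g]$, the space $\Hom(\BP^1,\sX)$ is defined by $h^1(g^*T\sX)$ equations in a smooth space of dimension $h^0(g^*T\sX)$, and
\begin{equation}\label{e.chi}
h^0(g^*T\sX)-h^1(g^*T\sX)=n+1.
\end{equation}
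In particular, every irreducible component through $[g]$ has dimension at least $n+1$.

\begin{proposition}\label{p.fibers}
The case $n=5$, $b_4(X)=1$ does not occur. If $n=4$, every irreducible component of $Z$ is contracted to a point and has normalization $\BP^2$.
\end{proposition}

\begin{proof}
Let $V$ be an irreducible component of $Z$, so that $\dim V\leq n-2$. Take a rational curve in a fiber through a general point of $V$. Its small deformations stay in $V$. If the general fiber of $\varphi|_V$ were one-dimensional, the deformations of its normalization map would form a space of dimension at most $\dim\varphi(V)+3\leq n$. This contradicts (\ref{e.chi}). Hence the fibers of $\varphi|_V$ have dimension at least $2$, and $\dim Z^+\leq n-4$.

If $n=5$ and $b_4(X)=1$, Lemma \ref{l.Lefschetz} excludes $\dim Z=3$. So in both cases $V$ is a surface contracted to a point. By (\ref{e.chi}), each component of $\Hom(\BP^1,V)$ as in Lemma \ref{l.plane} has dimension at least $n+1$. Therefore the normalization of $V$ is $\BP^2$. The lines of $\BP^2$ give such a component of dimension exactly $5$, which forces $n=4$.
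\end{proof}

\begin{proposition}\label{p.projective}
Let $n=4$ and $o\in Z^+$. Then $\varphi$ becomes projective over an \'etale neighborhood of $o$.
\end{proposition}

\begin{proof}
Let $F$ be the reduced fiber over $o$ and let $\nu:\widetilde F\to F$ be its normalization. By Proposition \ref{p.fibers}, the surface $\widetilde F$ is a disjoint union of planes. Choose a curve $N\subset F$ outside which $\nu$ is an isomorphism, and put $N'=\nu^{-1}(N)$. With rational coefficients, we have the exact sequence
\begin{equation}\label{e.MV}
H^1(N)\to H^1(N')\to H^2(F)\to H^2(\widetilde F)\oplus H^2(N)\to H^2(N').
\end{equation}
Since $\sY$ has rational singularities, the exponential sequence identifies $H^2(F,\Z)$ with the group of holomorphic line bundles on the germ of $\sX$ along $F$. Such a line bundle is torsion if it has degree zero on all curves of $F$, by 12.1.4 of \cite{KM92} applied to a projective resolution. Thus the third map of (\ref{e.MV}) is injective, and the first is surjective. We use this in Step 3 below.

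\medskip
{\em Step 1. A map $g:\BP^1\to F$ that is birational onto its image lifts to $\widetilde F$.}
The maps near $g$ with image in $N$ form a set of dimension at most $3$. By (\ref{e.chi}), the map $g$ belongs to a family over a smooth curve whose general member does not map into $N$. The total space of this family is normal and $\nu$ is finite, so the family lifts to $\widetilde F$.

\medskip
{\em Step 2. If $h:\BP^1\to\widetilde F$ is birational onto its image, then $h$ is the only lift of $g=\nu\circ h$.}
Let $h=h_1,\dots,h_k$ be the lifts of $g$, and suppose that $k\geq2$. The map $\Hom(\BP^1,\widetilde F)\to\Hom(\BP^1,\sX)$ has finite fibers. So the image of the germ at $[h_i]$ is an analytic germ $\sB_i$ of dimension at least $5$. Let $\sS$ be the germ at $[g]$ of the set of maps with image in $N$. By the lifting argument of Step 1, the germ of $\Hom(\BP^1,\sX)$ at $[g]$ is, as a set,
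$$\sB_1\cup\sB',\qquad\sB'=\sB_2\cup\dots\cup\sB_k\cup\sS.$$
A map outside $\sS$ has only one lift, so $\sB_1\cap\sB'\subset\sB_1\cap\sS$. The latter is the image of the set of maps near $h$ with image in $N'$, and therefore has dimension at most $3$.

On the other hand, by (\ref{e.chi}) and Grothendieck's connectedness theorem (Expos\'e XIII, 2.1 of \cite{SGA}), the germ of $\Hom(\BP^1,\sX)$ cannot be disconnected by removing a closed subset of dimension less than $4$. This is a contradiction.

\medskip
{\em Step 3. The inverse image of an irreducible curve $D\subset N$ contains exactly one irreducible curve.}
Let $D_1,\dots,D_k$ be the irreducible curves over $D$, and suppose that $k\geq2$. Since $H^1(N)\to H^1(N')$ is surjective, so is the corresponding map for the normalizations. Hence the geometric genera satisfy
$${\rm genus}(D)\geq\sum_i{\rm genus}(D_i)\geq k\cdot{\rm genus}(D),$$
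and all these curves are rational. By Step 1, the normalization of $D$ lifts to one of the curves $D_i$, say $D_1$. Let $h$ be the normalization of $D_2$. Then $\nu\circ h$ factors through the normalization of $D$, so it has a second lift, with image $D_1$. This contradicts Step 2.

\medskip
By Step 3, the map $H^2(N)\to H^2(N')$ is bijective. So $H^2(F)\to H^2(\widetilde F)$ is surjective by (\ref{e.MV}). Therefore there is a holomorphic line bundle near $F$ whose pullback to $\widetilde F$ is ample. By Grothendieck's existence theorem and Artin approximation \cite{Ar69}, its restriction to $F$ extends to an algebraic line bundle over an \'etale neighborhood of $o$. This line bundle is ample on $F$, hence relatively ample after shrinking the neighborhood.
\end{proof}

\section{Smooth limits of fourfolds and fivefolds}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.alg}, we may work in Setup \ref{setup}, with $n=4$, or with $n=5$, $\kappa>0$ and $b_4(X)=1$. It suffices to show that $Z=\emptyset$. Assume the contrary.

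In both cases, $\dim Z\leq n-2$ by Proposition \ref{p.codim2} and $\dim Z^+\leq1$ by Theorem \ref{t.sing}. So $B=\emptyset$ by the last statement of Lemma \ref{l.basic}. By Proposition \ref{p.fibers}, we have $n=4$, and $Z^+$ is finite.

Fix $o\in Z^+$. By Proposition \ref{p.projective}, there is an affine \'etale neighborhood $\sY'$ of $o$ such that the base change $f:\sX'\to\sY'$ of $\varphi$ has a relatively ample line bundle $A$. We may assume that $f$ is an isomorphism outside the surface $F=f^{-1}(o)$. By \cite{BCHM}, the flop
$$f^+:\sX^+=\Proj\bigoplus_{k\geq0}f_*A^{-k}\longrightarrow\sY'$$
exists. It is small and crepant, and it is an isomorphism outside $F^+=(f^+)^{-1}(o)$.

For sufficiently divisible $k$, the base locus of $|A^{-k}|$ is exactly $F$. Hence $\sX'\dashrightarrow\sX^+$ is defined at no point of $F$, and its inverse is an open immersion at no point of $F^+$. The exceptional divisor of the blow-up of the base ideal has dimension $4$ and lies in $F\times F^+$. Thus $F^+$ has an irreducible component $T$ of dimension at least $2$.

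Let $X^+\subset\sX^+$ be the divisor of $t$. As in Lemma \ref{l.basic}, it is a normal fourfold, and it has the same log discrepancies as the central fiber of $\sX'$. A prime divisor over $X^+$ with center in $F^+$ has its center on $\sX'$ in $F$, so its log discrepancy is at least $2$. It follows that $T$ has codimension exactly $2$ in $X^+$ and that $X^+$ is terminal. Hence $X^+$, and with it $\sX^+$, is smooth at the generic point of $T$. As $T$ has codimension $3$ in $\sX^+$, this contradicts Proposition \ref{p.singular}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
Complete intersections of dimension $4$ or $5$ satisfy (P), and those of dimension $5$ have $b_4=1$. So the second statement is a special case of Theorem \ref{t.main}.

These topological conditions are preserved by deformation. To prove the first statement, it suffices to consider a smooth family over $\Delta$ whose fibers satisfy them, and in which one fiber has ample canonical bundle. Some relative pluricanonical map embeds that fiber, and hence all fibers outside a discrete subset of $\Delta$. Theorem \ref{t.main}, applied near each point of this subset, shows that every fiber has ample canonical bundle.
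\end{proof}

\end{document}
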